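\documentclass[10pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MTP}{\mathrm{MTP}_2}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Comparison results for positively dependent graphical models\\ beyond trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

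\begin{document}
\maketitle

\begin{abstract}
Local criteria for the supermodular order of nonparametric graphical models have been confined to trees. We determine how far such criteria extend, and we prove comparison results on arbitrary graphs. For a chordal graph and conditionally increasing distributions, the supermodular order is decided on the cliques, provided that edges lying in several cliques carry the same law. The larger vector need not have any Markov property. The Markov approximations of a conditionally increasing vector increase with the graph, and this lower-bound property characterizes chordal graphs. In particular, tree approximations and vine truncations of an $\MTP$ distribution underestimate every supermodular risk. On arbitrary graphs we compare interactions instead of marginals. An $\MTP$ Gaussian vector with fixed marginals increases in supermodular order with its interactions, which yields Griffiths' second inequality for spins of infinite dimension. Sign-symmetric ferromagnetic models with arbitrary single-site distributions increase in directionally convex order. Counterexamples identify exactly the graphs on which comparing edges, or cliques, is enough.

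\medskip\noindent\textbf{Keywords } chordal graph, conditional increasingness, directionally convex order, distributional robustness, graphical model, Griffiths inequality, inverse M-matrix, supermodular order, total positivity, truncated vine
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphical models with positive dependence are used in statistics, risk management, reliability theory and statistical mechanics. Total positivity and conditional increasingness are the standard ways of expressing that their components move together \cite{Fallat,KR80,MS}. Both imply that a random vector dominates its independent version in the supermodular order. In applications one usually needs more, namely a comparison of two dependent models. The supermodular order is suited to this task because, for integrable vectors,
\begin{equation}\label{eq:risk}
X\le_{sm}Y\quad\Longrightarrow\quad \sum_i X_i\le_{cx}\sum_i Y_i\quad\text{and}\quad \max_i X_i\ge_{st}\max_i Y_i .
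\end{equation}

For Gaussian vectors with equal marginals, the order amounts to an entrywise comparison of covariance matrices \cite{Slepian,Mueller}. Further criteria cover mixture models \cite{MeyerStrulovici}, tree-based Poisson and binomial vectors \cite{KP} and, recently, a family of exchangeable Bernoulli vectors \cite{CMMS}. Nonparametric criteria based on conditional independence were obtained for stationary Markov chains by Hu and Pan \cite{HuPan} and for factor models by Ansari and R\"uschendorf \cite{AnsariRue}. Ansari and Ritter \cite{AR} unified these two cases. They showed that, under stochastic monotonicity conditions, two distributions that are Markov on the same tree are ordered as soon as their edge marginals are.

The tree assumption excludes Markov chains of higher order, multi-factor models, vines with more than one layer, and lattice models. It is also imposed on both vectors, so it gives no way of comparing a tree model with the distribution it is meant to approximate. The restriction has a concrete source. On a tree, integrating out a branch preserves supermodularity, because the branch hangs on a single variable. This is false once a branch hangs on two variables.

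Our contributions are the following.
\begin{enumerate}[1.]
\item Theorem \ref{thm:main} gives a necessary and sufficient local criterion for all decomposable models. It needs conditional independence only for the smaller vector.
\item Theorem \ref{thm:approx} shows that the Markov approximations of a conditionally increasing vector form an increasing family of lower bounds, indexed by the chordal graphs. It fails for every other graph. Proposition \ref{prop:class} determines all graphs on which edges, or cliques, decide the order without further conditions.
\item On the remaining graphs, local marginals are the wrong quantities to compare, and we turn to the interactions. Theorem \ref{thm:gauss} compares Gaussian models on an arbitrary graph within a fixed Fr\'echet class.
\item Theorem \ref{thm:sym} compares sign-symmetric models on an arbitrary graph, with nonparametric interactions and arbitrary symmetric single-site distributions.
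\end{enumerate}

\subsection{Main results}

Let $G=(N,E)$ be an undirected graph on $N=\{1,\dots,d\}$. A \emph{clique} is a maximal complete set of nodes, and an edge is \emph{shared} if it lies in at least two cliques. We abbreviate conditionally increasing by CI. Every $\MTP$ vector is CI. All terms are defined in Section \ref{sec:prelim}.

\begin{theorem}[Supermodular ordering of decomposable models]\label{thm:main}
Let $G$ be chordal, and let $X$ and $Y$ be random vectors in $\R^d$. Assume that
\begin{enumerate}[(i)]
\item $X$ is $G$-Markov and $X_C$ is CI for every clique $C$,
\item $Y$ is CI, or $Y$ is $G$-Markov and $Y_C$ is CI for every clique $C$,
\item $(X_i,X_j)\eqd(Y_i,Y_j)$ for every shared edge $\{i,j\}$.
\end{enumerate}
Then $X\le_{sm}Y$ if and only if $X_C\le_{sm}Y_C$ for every clique $C$.
\end{theorem}

For a chordal graph $G$, the \emph{Markov approximation} $Y^G$ is the $G$-Markov vector with the same clique marginals as $Y$. For a tree, this is the approximation of Chow and Liu \cite{ChowLiu}. If $Y$ is a nondegenerate Gaussian vector, then $Y^G$ is defined for every graph by covariance selection \cite{Dempster}.

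\begin{theorem}[Monotonicity of Markov approximations]\label{thm:approx}~
\begin{enumerate}[(i)]
\item If $Y$ is CI and $G\subseteq H$ are chordal graphs on $N$, then $Y^G\le_{sm}Y^H\le_{sm}Y$.
\item If $G$ is not chordal, there is an $\MTP$ Gaussian vector $Y$ with $Y^G\not\le_{sm}Y$.
\end{enumerate}
\end{theorem}

The next two results hold on every graph. The graph of a Gaussian vector is the support of its precision matrix, and the vector is $\MTP$ exactly when the off-diagonal entries of that matrix are nonpositive. Nothing is assumed below about the diagonal entries.

\begin{theorem}[Gaussian models on arbitrary graphs]\label{thm:gauss}
Let $X\sim N(\mu,K^{-1})$ and $Y\sim N(\mu,L^{-1})$, where $K$ and $L$ are positive definite. Assume that
\begin{enumerate}[(i)]
\item $L_{ij}\le K_{ij}\le0$ for all $i\ne j$,
\item $\Var X_i\le\Var Y_i$ for all $i$.
\end{enumerate}
Then $0\le\Cor(X_i,X_j)\le\Cor(Y_i,Y_j)$ for all $i,j$, and $X\le_{dcx}Y$. If the variances are equal, then $X\le_{sm}Y$.
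\end{theorem}

Now fix a product $\nu$ of symmetric $\sigma$-finite measures $\nu_1,\dots,\nu_d$ on $\R$, and write $|x|=(|x_1|,\dots,|x_d|)$. Let $A$ and $B_{ij}$, $i<j$, be real Borel functions on $[0,\infty)^d$ with $B_{ij}(r)=0$ whenever $r_ir_j=0$. We denote by $\mathcal G(A,B)$ the distribution with $\nu$-density proportional to
\begin{equation}\label{eq:gibbs}
\exp\Big(A(|x|)+\sum_{i<j}B_{ij}(|x|)\sgn(x_ix_j)\Big),
\end{equation}
which we assume to be integrable.

\begin{theorem}[Sign-symmetric models on arbitrary graphs]\label{thm:sym}
Let $X\sim\mathcal G(A,B)$ and $Y\sim\mathcal G(A',B')$. Assume that
\begin{enumerate}[(i)]
\item $A$ is supermodular and every $B_{ij}$ is increasing and supermodular,
\item $A'-A$ and every $B'_{ij}-B_{ij}$ are increasing.
\end{enumerate}
Then $X\le_{dcx}Y$. If every $\nu_i$ is concentrated on $\{-1,1\}$, then $X\le_{sm}Y$.
\end{theorem}

\begin{remark}\label{rem:main}
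\begin{enumerate}[(a)]
\item A tree has no shared edges. For a tree and a Markov vector $Y$, Theorem \ref{thm:main} is the CI case of \cite[Corollary 1.4]{AR}. In that setting the monotonicity assumptions of \cite{AR} are weaker than ours, and we do not try to optimize them. As in \cite{HuPan,AR}, we exchange the local specifications one at a time. The new point is that supermodularity is lost only in pairs of variables whose joint law does not change, and that this loss can be repaired at no cost; see Lemma \ref{lem:replace}.
\item Theorem \ref{thm:main} also gives a reduction for general graphs. Completing the prime components of a graph produces a chordal graph whose cliques are these components \cite{Leimer}. Hence two CI Markov random fields that agree on the edges common to several components are ordered if and only if they are ordered on each component.
\item For the empty graph, Theorem \ref{thm:approx}(i) is the classical comparison of a CI vector with its independent version; see \cite{MS}, and \cite{AnzaiHino} for a recent application. For $\MTP$ Gaussian vectors and trees it reduces to the path product inequalities for inverse M-matrices \cite{JohnsonSmith}. Product-type lower bounds for orthant probabilities of $\MTP$ vectors go back to Glaz and Johnson \cite{GlazJohnson}.
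\item The choice $A=0$ and $B_{ij}(r)=J_{ij}r_ir_j$ with $J_{ij}\ge0$ gives the density $\exp(\sum_{i<j}J_{ij}x_ix_j)$. Thus the Ising, Blume--Capel and $\varphi^4$ models without external field increase in directionally convex order with every coupling, on every graph. This is a non-Gaussian counterpart of Kahane's convexity inequality \cite{Kahane}. More generally, $x_ix_j$ may be replaced by $g(x_i)h(x_j)$ for odd increasing functions $g$ and $h$. The proof combines the random-cluster representation with total positivity of absolute values. The latter idea appears in \cite{KR81} for Gaussian vectors and in \cite{LammersOtt} for height functions.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:robust} derives risk bounds and error bounds for Markov approximations. Section \ref{sec:gauss} contains the differential inequality behind Theorem \ref{thm:gauss} and its consequence for vector spins. Counterexamples are collected in Section \ref{sec:cex}. Appendix \ref{app:disc} discusses the assumptions on the graph, and Appendix \ref{app:proofs} contains the proofs.

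\section{Notation and basic dependence concepts}\label{sec:prelim}

Vectors are ordered componentwise, increasing is meant in the weak sense, and $X_S=(X_i)_{i\in S}$.

\subsection{Graphical models}

\begin{definition}[Markov property, chordal graph]
A random vector $X$ is \emph{$G$-Markov} if $X_I$ and $X_J$ are conditionally independent given $X_S$ whenever $S$ separates $I$ from $J$ in $G$. A graph is \emph{chordal} if it has no induced cycle of length at least four. A \emph{block graph} is a chordal graph without shared edges.
\end{definition}

We use the following standard facts; see \cite[Chapter 2]{Lauritzen} and \cite[Section 2]{DawidLauritzen}.
\begin{enumerate}[(G1)]
\item The cliques of a chordal graph form the nodes of a \emph{junction tree}, that is, a tree in which the cliques containing any given node form a subtree. The intersections of adjacent cliques, which may be empty, are called \emph{separators}.
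\item Distributions on the cliques that agree on the separators are the marginals of exactly one $G$-Markov distribution. It can be generated by starting at any clique and moving outwards in the junction tree. At each new clique, the new coordinates are drawn from their conditional law given the separator just crossed.
\item If $G\subseteq H$ are chordal, then $H$ can be obtained from $G$ by adding one edge at a time, with all intermediate graphs chordal.
\end{enumerate}
For a nondegenerate Gaussian vector $Y$ and any graph $G$, there is a unique Gaussian law with the same means, variances and edge covariances whose precision matrix vanishes on the non-edges \cite{Dempster,Lauritzen}. This is the law of $Y^G$. The two definitions of $Y^G$ agree for chordal graphs.

\subsection{Stochastic orderings and positive dependence concepts}

A function $f$ is \emph{supermodular} if $f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)$ for all $x,y$. For $f\in C^2$, this means $\partial_i\partial_jf\ge0$ for all $i\ne j$. A supermodular function that is convex in each coordinate is \emph{directionally convex}.

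\begin{definition}[Stochastic orderings]
We write $X\le_{sm}Y$, $X\le_{dcx}Y$, $X\le_{cx}Y$ or $X\le_{st}Y$ if $\E f(X)\le\E f(Y)$ for all supermodular, directionally convex, convex or increasing Borel functions $f$, respectively, such that both sides are integrable.
\end{definition}

The supermodular order is antisymmetric, forces equal univariate marginals, and is preserved under marginalization and increasing transformations of the coordinates. It suffices to test it on smooth bounded supermodular functions \cite{MS,DenuitMueller}. Two Gaussian vectors with equal means and entrywise ordered covariance matrices are ordered in $\le_{dcx}$. If their variances agree, they are ordered in $\le_{sm}$ \cite{Mueller}.

\begin{definition}[Concepts of positive dependence]
For a random variable $V$ and a random vector $U$, we write $V\uparrow_{st}U$ if, for some version of the conditional law, all the maps $u\mapsto P(V>t\mid U=u)$ are increasing on a common Borel set of full $P^U$-measure. A vector $Y$ is \emph{CI} if $Y_i\uparrow_{st}Y_J$ for all $i$ and all $J\subseteq N\setminus\{i\}$. It is $\MTP$ if it has a density $p$ with respect to a product measure such that $p(x\vee y)p(x\wedge y)\ge p(x)p(y)$ for all $x,y$.
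\end{definition}

Subvectors of CI vectors are CI. An $\MTP$ vector is CI, and any two bounded increasing functions of it are nonnegatively correlated \cite{KR80,MS}. If $V\uparrow_{st}U$, then
\begin{equation}\label{eq:quantile}
(U,V)\eqd\big(U,q(U,W)\big),
\end{equation}
where $W$ is uniform on $(0,1)$ and independent of $U$, and the conditional quantile function $q$ is increasing on a set of full measure.

\section{Distributional robustness of Markov approximations}\label{sec:robust}

Suppose that bivariate information is available only along a tree, and that conditional independence is not known. Under total positivity, the Markov tree is then the exact lower bound.

\begin{corollary}[Sharp bounds without a Markov assumption]\label{cor:sharp}
Let $X$ be $\MTP$ and Markov on a tree $T$. Among all $\MTP$ vectors $Y$ with $(X_i,X_j)\le_{sm}(Y_i,Y_j)$ for every edge of $T$, the vector $X$ is the least element in supermodular order. In particular, it gives the sharp bounds in \eqref{eq:risk}.
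\end{corollary}

Next, write the density of $Y$ as a regular vine, using its exact conditional pair-copulas. Let $Y^{(k)}$ be obtained by replacing all pair-copulas beyond the first $k$ trees by the independence copula. Then $Y^{(k)}$ is the Markov approximation of $Y$ on the chordal graph whose edges are the conditioned pairs of the first $k$ trees; see \cite{KovacsSzantai}. The truncation error therefore has a sign.

\begin{corollary}[Truncated vines]\label{cor:vine}
If $Y$ is CI and has a density, then $Y^{(0)}\le_{sm}Y^{(1)}\le_{sm}\dots\le_{sm}Y^{(d-1)}\eqd Y$ for every regular vine.
\end{corollary}

The size of the error is controlled by covariances alone. For the empty graph, the next bound is Newman's inequality \cite{Newman}.

\begin{corollary}[Error of a Markov approximation]\label{cor:error}
Let $G$ be chordal, and let $Y$ be CI with values in $[0,1]^d$. For every $f\in C^2([0,1]^d)$,
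\[
\big|\E f(Y)-\E f(Y^G)\big|\le\sum_{i<j,\ \{i,j\}\notin E}\|\partial_i\partial_jf\|_\infty\big(\Cov(Y_i,Y_j)-\Cov(Y^G_i,Y^G_j)\big).
\]
In particular, $Y$ is $G$-Markov if and only if $Y$ and $Y^G$ have the same covariance matrix.
\end{corollary}

\section{A special property of Gaussian models}\label{sec:gauss}

Let $J$ be a symmetric matrix with zero diagonal. The strictly concave function
\begin{equation}\label{eq:maxdet}
R\mapsto\log\det R+\tr(JR)
\end{equation}
on the positive definite correlation matrices tends to $-\infty$ at the boundary. Its unique maximizer $R(J)$ is characterized by the condition that $R(J)^{-1}+J$ is diagonal. Thus $N(0,R(J))$ is the Gaussian model with standard normal marginals and interactions $J$.

Raising $J_{ab}$ has two opposite effects. It strengthens an edge, and it forces changes in the diagonal of the precision matrix that restore the variances. The first effect always wins.

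\begin{proposition}[Response to an interaction at fixed marginals]\label{prop:response}
Let $J$ have nonnegative entries, and put $R=R(J)$. For all $i\ne j$ and $a\ne b$,
\[
\frac{\partial R_{ij}}{\partial J_{ab}}\ge\Big(\sqrt{R_{ia}R_{jb}}-\sqrt{R_{ib}R_{ja}}\Big)^2\ge0,
\]
where $J_{ab}$ and $J_{ba}$ are varied together.
\end{proposition}

The proof rests on Chen's theorem on Hadamard powers of inverse M-matrices \cite{Chen}. Example \ref{ex:table} shows that the corresponding comparison fails in general Fr\'echet classes, even for a single edge.

Consider now unit vectors $\sigma_1,\dots,\sigma_d\in\R^n$ whose density with respect to independent uniform vectors is proportional to $\exp(n\sum_{i<j}J_{ij}\,\sigma_i\cdot\sigma_j)$, where $J_{ij}\ge0$. Griffiths' second inequality asserts that $\E[\sigma_i\cdot\sigma_j]$ increases with every coupling. It holds for $n=1$ \cite{KellySherman} and $n=2$ \cite{Ginibre}. The case $n\ge3$ is a classical question; see \cite{Sylvester,Abdesselam}. We obtain the inequality in the limit $n\to\infty$ on every graph. We make no claim for finite $n\ge3$.

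\begin{corollary}[Griffiths' inequality in infinite spin dimension]\label{cor:spin}
The limit $\lim_{n\to\infty}\E[\sigma_i\cdot\sigma_j]$ equals $R_{ij}(J)$ and is increasing in every coupling $J_{ab}\ge0$.
\end{corollary}

\section{Counterexamples}\label{seccex}\label{sec:cex}

The first four examples live on induced subgraphs. They extend to the whole graph by placing independent variables at the remaining nodes. All Gaussian vectors below are centered and have unit variances.

\begin{example}[Condition (iii) of Theorem \ref{thm:main} is needed on every shared edge]\label{ex:diamond}
If $\{a,b\}$ is shared, then $a$ and $b$ have two non-adjacent common neighbours $i$ and $j$. Consider the Gaussian vector with correlation $1/4$ on the edges $ia,ib,ja,jb$ and correlation $y$ on $ab$, in which $i$ and $j$ are conditionally independent given $a$ and $b$. The correlation of $i$ and $j$ is $1/(8(1+y))$.

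Let $X$ correspond to $y=1/4$ and $Y$ to $y=1/2$. The regression coefficients of $i$ and $j$ on $(a,b)$ are positive. So is the partial covariance of $a$ and $b$, because $y>1/8$. Hence both vectors are $\MTP$. No clique contains both $i$ and $j$, so all clique marginals are ordered. However, $\Cor(X_i,X_j)=1/10>1/12=\Cor(Y_i,Y_j)$.
\end{example}

\begin{example}[Markov approximation on a chordless cycle]\label{ex:approx}
Let $G$ be a cycle of length $m\ge4$ with nodes $i,b,j,\dots,a$ in cyclic order. Let $Y$ be the Gaussian Markov chain in the different order $i,b,a,\dots,j$. Its first two steps have correlation $1/2$. Its remaining $m-3$ steps run along the cycle from $a$ to $j$ and have correlation $\cos\theta$, where $(m-3)\theta=\pi/4$. Then $Y$ is $\MTP$. Put $w=\cos^{m-3}\theta<1$, so that $\Cor(Y_a,Y_b)=1/2$ and $\Cor(Y_i,Y_j)=w/4$.

Let $\Sigma$ be the covariance matrix of $Y^G$, and put $y=\Sigma_{ab}$. On the edges we have $\Sigma_{ib}=1/2$, $\Sigma_{ia}=1/4$ and $\Sigma_{bj}=w/2$. The triangle inequality for angles gives $\Sigma_{aj}\ge\cos(\pi/4)>1/2$. The conditional mean of $Y^G_i$ given all other coordinates has the form $\alpha Y^G_a+\beta Y^G_b$, and the normal equations give
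\[
\alpha=\frac{1/2-y}{2(1-y^2)},\qquad \beta=\frac12-\alpha y,\qquad \Sigma_{ij}=\frac w4+\alpha\Big(\Sigma_{aj}-\frac{yw}2\Big).
\]
If $y=1/2$, then $\alpha=0$, so $Y^G$ is a Markov chain in the order $i,b,j,\dots,a$. This gives $y=w^2/2<1/2$, a contradiction. If $y>1/2$, then $\Sigma_{ab}>\Cor(Y_a,Y_b)$. If $y<1/2$, then $\alpha>0$ and $\Sigma_{ij}>\Cor(Y_i,Y_j)$. In both cases, $Y^G\not\le_{sm}Y$.
\end{example}

\begin{example}[Edge marginals on a chordless cycle]\label{ex:cycle}
Let $X$ be Gaussian and Markov on the cycle $1,\dots,m$, where $m\ge4$, with negative precision entries on all edges. Put $w=\prod_{k=2}^{m-1}\Cor(X_k,X_{k+1})$. By choosing the two interactions at node $1$ weak enough, we can ensure that $\Cor(X_1,X_2)$ and $\Cor(X_1,X_m)$ are at most $w/2$.

Let $Y$ be the Gaussian Markov chain $Y_1,\dots,Y_m$ with $\Cor(Y_1,Y_2)=1/2$ and with the same correlations as $X$ on its other steps. Both vectors are $\MTP$ and Markov on the cycle. Since $\Cor(Y_1,Y_m)=w/2$, all edge marginals are ordered.

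Now $(Y_2,\dots,Y_m)$ is a Markov approximation of $(X_2,\dots,X_m)$, so it is the smaller of the two by Theorem \ref{thm:approx}(i). Their laws differ, because integrating out $X_1$ creates a nonzero precision entry between the nodes $2$ and $m$. Antisymmetry gives $X\not\le_{sm}Y$.
\end{example}

\begin{example}[Edge marginals on a triangle]\label{ex:triangle}
Let $X$ have probabilities $p(x)\propto\exp(x_1x_2+x_1x_3+x_2x_3)$ on $\{-1,1\}^3$, and let $Y$ have probabilities $p(x)+\varepsilon x_1x_2x_3$. For small $\varepsilon>0$, both vectors are $\MTP$. They have the same bivariate marginals but different laws. By Lemma \ref{lem:cov}, they are not comparable in supermodular order.
\end{example}

\begin{example}[Theorem \ref{thm:gauss} does not extend to general marginals]\label{ex:table}
Let $X$ and $Y$ have the probability tables
\[
p=\frac19\begin{pmatrix}2&1&0\\1&1&1\\0&1&2\end{pmatrix}\qquad\text{and}\qquad
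p'=\frac1{24}\begin{pmatrix}7&1&0\\1&4&3\\0&3&5\end{pmatrix}
\]
on $\{1,2,3\}^2$. Both are $\MTP$ with uniform marginals. Up to a constant, $p'$ is the entrywise product of $p$ with the matrix having rows $(7,2,1)$, $(2,8,6)$ and $(1,6,5)$. The logarithm of this matrix is supermodular, so $Y$ has the stronger interaction. Nevertheless, $P(X=(3,3))=2/9>5/24=P(Y=(3,3))$, and hence $X\not\le_{sm}Y$.
\end{example}

\appendix

\section{Discussion of the assumptions on the graph}\label{app:disc}

Say that \emph{edges decide the order} on $G$ if, for all $\MTP$ and $G$-Markov vectors $X$ and $Y$ with equal univariate marginals, ordered edge marginals imply $X\le_{sm}Y$. Define in the same way when \emph{cliques decide the order}. The next result shows that the edge criterion of \cite{AR} extends to no graph with a cycle, even under total positivity.

\begin{proposition}[Graphs with a local criterion]\label{prop:class}
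Edges decide the order on $G$ if and only if $G$ is a forest. Cliques decide the order on $G$ if and only if $G$ is a block graph.
\end{proposition}

\section{Proofs}\label{app:proofs}

\subsection{Proofs of Section \ref{sec:intro}}

In the proofs of Theorems \ref{thm:main} and \ref{thm:approx}(i), we may apply an increasing homeomorphism from $\R$ onto $(0,1)$ to every coordinate. This changes neither the assumptions nor the conclusions. We therefore work on the unit cube.

\begin{lemma}\label{lem:cov}
Let $U\le_{sm}V$ take values in $[0,1]^d$, and let $f\in C^2([0,1]^d)$. Then
\[
|\E f(V)-\E f(U)|\le\sum_{i<j}\|\partial_i\partial_jf\|_\infty\big(\Cov(V_i,V_j)-\Cov(U_i,U_j)\big).
\]
In particular, $U\eqd V$ if their bivariate marginals agree.
\end{lemma}

\begin{proof}
Both functions $\sum_{i<j}\|\partial_i\partial_jf\|_\infty x_ix_j\pm f(x)$ are supermodular, and $U$ and $V$ have the same means. This gives the bound. If its right-hand side vanishes for all $f$, then $U$ and $V$ have the same moments and hence the same law.
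\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\mu$ be a Borel probability measure on $[0,1]^m$. Let $\varphi\colon[0,1]^m\to[0,1]$ be Borel and increasing on a Borel set $D$ with $\mu(D)=1$. Then $\varphi$ is a limit in $L^1(\mu)$ of polynomials that are increasing and $[0,1]$-valued on the cube.
\end{lemma}

\begin{proof}
The function $\varphi$ is a uniform limit of averages of indicators $1_{\{\varphi\ge t\}}$. It therefore suffices to approximate the indicator of a nonempty set $F=D\cap\{\varphi\ge t\}$. Choose a nonempty compact set $K\subseteq F$ with $\mu(F\setminus K)<\varepsilon$, and put
\[
\delta(x)=\min_{y\in K}\max_i\,(y_i-x_i)_+ .
\]
This function is continuous and decreasing. Its zero set $K^\uparrow$ consists of the points lying above some point of $K$. Thus $K\subseteq K^\uparrow\cap D\subseteq F$, and the indicators of $K^\uparrow$ and $F$ are within $\varepsilon$ in $L^1(\mu)$. The continuous increasing functions $(1-n\delta)_+$ converge pointwise to $1_{K^\uparrow}$. Each of them is the uniform limit of its Bernstein polynomials, which are increasing and $[0,1]$-valued.
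\end{proof}

The following lemma is the main step for chordal graphs.

\begin{lemma}[Replacing one clique]\label{lem:replace}
Let $G$ be chordal, let $C$ be a clique, and let $U$ and $V$ be $G$-Markov. Assume that $U_D\eqd V_D$ and that this law is CI for every clique $D\ne C$. If $U_C\le_{sm}V_C$, then $U\le_{sm}V$.
\end{lemma}

\begin{proof}
\emph{Step 1: a common monotone representation.} Root a junction tree at $C$. Let $D_1,\dots,D_r$ be the neighbours of $C$, and put $S_b=C\cap D_b$. Let $N_b$ be the set of nodes outside $C$ that occur in the branch through $D_b$. By (G1), the sets $N_b$ partition $N\setminus C$, and every clique of the $b$-th branch lies in $S_b\cup N_b$. Since $S_b\subseteq D_b$, we have $U_{S_b}\eqd V_{S_b}$.

Generate the coordinates outside $C$ as in (G2), and within each clique generate them one at a time. The coordinate $v$ is then produced as $q_v(x_{I_v},w_v)$. Here $I_v$ is the set of nodes already generated in the clique where $v$ first appears, and $q_v$ is the conditional quantile function from \eqref{eq:quantile}. This clique is not $C$. Hence $q_v$ is the same for $U$ and $V$, and it is increasing on a set of full measure.

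Composing these maps expresses each coordinate $v\in N_b$ as a Borel function $\Phi_v(x_{S_b},w)$. Let $W=(W_v)_{v\notin C}$ consist of independent uniform variables, independent of $U_C$ and $V_C$. Then
\[
U\eqd\big(U_C,\Phi(U_C,W)\big)\qquad\text{and}\qquad V\eqd\big(V_C,\Phi(V_C,W)\big).
\]
Consider the set of points $(x_{S_b},w)$ for which, throughout the $b$-th branch, the arguments of every $q_v$ fall in its set of monotonicity. This set has full measure under the common law of $(U_{S_b},W)$ and $(V_{S_b},W)$. By induction along the construction, every $\Phi_v$ with $v\in N_b$ is increasing on it. Lemma \ref{lem:smooth} thus provides increasing $[0,1]$-valued polynomials $\Phi^n_v(x_{S_b},w)$ that converge to $\Phi_v$ in probability under this common law.

\emph{Step 2: the comparison.} Let $f$ be smooth and supermodular. For $x\in[0,1]^C$, put
\[
\Psi(x,w)=\big(x,\Phi^n(x,w)\big)\qquad\text{and}\qquad g_n(x)=\E f\big(\Psi(x,W)\big).
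\]
Call a pair of distinct nodes $i,j\in C$ \emph{frozen} if it is contained in some $S_b$. If $\{i,j\}$ is not frozen, then each component $\Psi_k$ depends on at most one of $x_i$ and $x_j$. Hence $\partial_i\partial_j\Psi_k=0$ and $\partial_i\Psi_k\,\partial_j\Psi_k=0$ for every $k$. The chain rule gives
\[
\partial_i\partial_jg_n(x)=\E\sum_{k\ne l}(\partial_k\partial_lf)(\Psi)\;\partial_i\Psi_k\;\partial_j\Psi_l\ge0 .
\]
For a frozen pair, $\partial_i\partial_jg_n$ can have either sign, but it is bounded. For a sufficiently large constant $M_n$, the function
\[
g_n(x)+M_n\sum_{\{i,j\}\text{ frozen}}x_ix_j
\]
is therefore supermodular. The added sum has the same expectation under $U_C$ and $V_C$, because $U_{S_b}\eqd V_{S_b}$ for all $b$. Consequently, $\E g_n(U_C)\le\E g_n(V_C)$. Letting $n\to\infty$ and using bounded convergence, we obtain $\E f(U)\le\E f(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
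(i) The complete graph is chordal, and its Markov approximation is $Y$. By (G3), it suffices to prove $Y^G\le_{sm}Y^H$ when $H$ is obtained from $G$ by adding one edge $\{a,b\}$.

Let $S$ be the set of common neighbours of $a$ and $b$. It is complete, because two non-adjacent nodes of $S$ would form an induced four-cycle with $a$ and $b$ in $G$. Hence $C=S\cup\{a,b\}$ is the only clique of $H$ containing both $a$ and $b$. Moreover, $S$ separates $a$ from $b$ in $G$. Otherwise, a shortest path from $a$ to $b$ in $G$ avoiding $S$ would have at least three edges. Together with $\{a,b\}$, it would form an induced cycle of length at least four in $H$.

Both $Y^G$ and $Y^H$ are $H$-Markov. Every clique $D\ne C$ of $H$ is complete in $G$, so $Y^G_D\eqd Y_D\eqd Y^H_D$, and this law is CI. By Lemma \ref{lem:replace}, it remains to show that $Y^G_C\le_{sm}Y_C$.

The sets $S\cup\{a\}$ and $S\cup\{b\}$ are complete in $G$, so $Y^G$ and $Y$ agree in law on each of them. Under $Y^G$, the coordinates $a$ and $b$ are conditionally independent given $S$. Let $Y_a'$ be a conditionally independent copy of $Y_a$ given $Y_S$. Let $q$ be the conditional quantile function of $Y_b$ given $(Y_S,Y_a)$, and let $W$ be an independent uniform variable. Put $Z=q(Y_S,Y_a,W)$ and $Z'=q(Y_S,Y_a',W)$. Then
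\[
(Y_S,Y_a,Z)\eqd(Y_S,Y_a',Z')\eqd Y_C,\qquad (Y_S,Y_a,Z')\eqd(Y_S,Y_a',Z)\eqd Y^G_C .
\]
Since $Y$ is CI, we have $(Y_a-Y_a')(Z-Z')\ge0$ almost surely. Every bounded supermodular function $f$ therefore satisfies
\[
f(Y_S,Y_a,Z)+f(Y_S,Y_a',Z')\ge f(Y_S,Y_a,Z')+f(Y_S,Y_a',Z)
\]
almost surely. Taking expectations completes the proof of (i).

(ii) Apply Example \ref{ex:approx} to an induced cycle of length at least four, and put independent standard normal variables at all other nodes. By uniqueness of covariance selection, $Y^G$ consists of the Markov approximation on the cycle and the same independent variables. Hence $Y^G\not\le_{sm}Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity follows by marginalization. Conversely, assume that all clique marginals are ordered. For a separator $S$, we then have $X_S\le_{sm}Y_S$. Every pair of nodes in $S$ is a shared edge, so (iii) and Lemma \ref{lem:cov} give $X_S\eqd Y_S$.

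Enumerate the cliques as $C_1,\dots,C_m$. By (G2), for each $k\in\{0,\dots,m\}$ there is a $G$-Markov vector $Z^{(k)}$ with the marginals of $Y$ on $C_1,\dots,C_k$ and the marginals of $X$ on the other cliques. All these marginals are CI. Lemma \ref{lem:replace} yields
\[
X\eqd Z^{(0)}\le_{sm}Z^{(1)}\le_{sm}\dots\le_{sm}Z^{(m)}\eqd Y^G .
\]
If $Y$ is $G$-Markov, then $Y^G\eqd Y$. If $Y$ is CI, then $Y^G\le_{sm}Y$ by Theorem \ref{thm:approx}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $s_i\le t_i$ be the standard deviations of $X_i$ and $Y_i$. For $i\ne j$, put $J_{ij}=-s_is_jK_{ij}$ and $J'_{ij}=-t_it_jL_{ij}$, and give both matrices a zero diagonal. Then $0\le J\le J'$ entrywise. The correlation matrices of $X$ and $Y$ are $R(J)$ and $R(J')$, in the notation of Section \ref{sec:gauss}.

Integrating Proposition \ref{prop:response} along the segments from $0$ to $J$ and from $J$ to $J'$ shows that $I\le R(J)\le R(J')$ entrywise. The covariance matrices are then ordered as well. The ordering statements follow from the Gaussian criteria recalled in Section \ref{sec:prelim}.
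\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
For nonnegative couplings $\beta=(\beta_{ij})_{i<j}$, let $\langle\cdot\rangle_\beta$ denote expectation in the Ising model on $\{-1,1\}^d$ with weights $\exp(\sum_{i<j}\beta_{ij}\sigma_i\sigma_j)$. Let $\Lambda(\beta)$ be the logarithm of the sum of these weights. We use two classical results.
\begin{enumerate}[(a)]
\item By the Griffiths--Kelly--Sherman inequalities \cite{KellySherman}, all first and second partial derivatives of $\Lambda$ are nonnegative for $\beta\ge0$.
\item The Ising model is obtained by assigning independent fair signs to the clusters of the random-cluster model with $q=2$ and edge parameters $1-e^{-2\beta_{ij}}$. The set of open edges is stochastically increasing in $\beta$; see \cite[Chapters 1 and 3]{Grimmett}.
\end{enumerate}
The functions $B_{ij}$ and $B'_{ij}-B_{ij}$ are increasing and vanish at $0$, so they are nonnegative. Since the measures $\nu_i$ are symmetric, the conditional law of $X$ given $|X|=r$ is that of $\sigma r=(\sigma_1r_1,\dots,\sigma_dr_d)$, where $\sigma$ follows the Ising model with couplings $B(r)$. With respect to the image of $\nu$ under $x\mapsto|x|$, which is a product measure, $|X|$ has a density
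\[
p(r)\propto\exp\big(A(r)+\Lambda(B(r))\big).
\]
The same holds for $Y$, with $A'$, $B'$ and a density $p'$.

\emph{Step 1: conditional expectations.} Let $f$ be directionally convex, and put $F(\beta,r)=\langle f(\sigma r)\rangle_\beta$. We show that $F$ is increasing in both arguments. For a partition $\pi$ of $N$, let $m(\pi,r)=\E f(\sigma r)$, where the blocks of $\pi$ receive independent fair signs.

Given all other signs, $f(\sigma r)$ is a supermodular function of the signs of any two blocks, because $r\ge0$. Its average over equal signs is therefore at least its average over independent signs. Thus $m(\pi,r)$ increases when blocks are merged. By (b), $F$ is increasing in $\beta$. This part uses only the supermodularity of $f$.

Now fix $k$. Let $\pi_k$ be obtained from $\pi$ by making $k$ a singleton, and let $r^0$ be obtained from $r$ by setting $r_k=0$. The preceding argument and Jensen's inequality give
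\[
m(\pi,r)\ge m(\pi_k,r)\ge m(\pi_k,r^0)=m(\pi,r^0).
\]
Hence the convex function $r_k\mapsto m(\pi,r)$ on $[0,\infty)$ is minimal at $0$, and so it is increasing. By (b), $F$ is increasing in $r$.

\emph{Step 2: absolute values.} For $r,s\in[0,\infty)^d$, put $\Delta=B(s)-B(r\wedge s)\ge0$. By (i), we have $B(r\vee s)\ge B(r)+\Delta$ and $B(r)\ge B(r\wedge s)$. Therefore (a) gives
\[
\Lambda(B(r\vee s))-\Lambda(B(r))\ge\Lambda(B(r)+\Delta)-\Lambda(B(r))\ge\Lambda(B(s))-\Lambda(B(r\wedge s)).
\]
Since $A$ is supermodular, it follows that $|X|$ is $\MTP$.

With $B^t=B+t(B'-B)$, the function $\log(p'/p)$ equals, up to a constant,
\[
(A'-A)(r)+\int_0^1\sum_{i<j}(B'_{ij}-B_{ij})(r)\,\langle\sigma_i\sigma_j\rangle_{B^t(r)}\,dt .
\]
By (ii) and (a), both factors in each summand are nonnegative and increasing in $r$. Hence $p'/p$ is increasing. Under the $\MTP$ density $p$, it is nonnegatively correlated with every bounded increasing function, as one sees by truncation. This means that $|X|\le_{st}|Y|$.

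\emph{Step 3: conclusion.} By Step 1, the function $r\mapsto F(B(r),r)$ is increasing and bounded below by $f(0)$. If $f(X)$ and $f(Y)$ are integrable, then Steps 1 and 2 give
\[
\E f(X)=\E F\big(B(|X|),|X|\big)\le\E F\big(B(|Y|),|Y|\big)\le\E F\big(B'(|Y|),|Y|\big)=\E f(Y).
\]
If all $\nu_i$ are concentrated on $\{-1,1\}$, then $|X|=|Y|=(1,\dots,1)$. Only the monotonicity of $F$ in $\beta$ is then needed, and this holds for every supermodular $f$.
\end{proof}

\subsection{Proofs of Section \ref{sec:robust}}

\begin{proof}[Proof of Corollaries \ref{cor:sharp}--\ref{cor:error}]
The cliques of a tree are its edges, none of them is shared, and $\MTP$ implies CI. Thus Corollary \ref{cor:sharp} follows from Theorem \ref{thm:main}. Corollary \ref{cor:vine} is Theorem \ref{thm:approx}(i) for an increasing sequence of chordal graphs. For Corollary \ref{cor:error}, apply Lemma \ref{lem:cov} to $Y^G\le_{sm}Y$ and note that the covariances agree on the edges of $G$.
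\end{proof}

\subsection{Proofs of Section \ref{sec:gauss}}

An \emph{inverse M-matrix} is an invertible matrix with nonnegative entries whose inverse has nonpositive off-diagonal entries. The inverse of a positive definite matrix with nonpositive off-diagonal entries is of this type. We write $\circ$ for the entrywise product and use the following theorem of Chen \cite{Chen}: \emph{if $R$ is an inverse M-matrix, then so is $R\circ R$.}

\begin{proof}[Proof of Proposition \ref{prop:response}]
The Hessian of \eqref{eq:maxdet} is negative definite, so $R(J)$ is smooth by the implicit function theorem. Write $R^{-1}=D-J$ with $D$ diagonal. Since $J\ge0$, the matrix $R$ is an inverse M-matrix.

Let $u$ and $v$ be the columns $a$ and $b$ of $R$. Let a dot denote the derivative with respect to $J_{ab}=J_{ba}$, and write $\dot D=\diag(\delta)$. Differentiating $R=(D-J)^{-1}$ gives
\begin{equation}\label{eq:dotR}
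\dot R_{ij}=u_iv_j+u_jv_i-\sum_k\delta_kR_{ik}R_{jk}.
\end{equation}
The diagonal of $R$ is constant, so
\begin{equation}\label{eq:diag}
\sum_k\delta_kR_{ik}^2=2u_iv_i\qquad\text{for all }i.
\end{equation}

We claim that $\delta\ge0$. By Chen's theorem, $M=(R\circ R)^{-1}$ exists and has nonpositive off-diagonal entries. The vectors $u\circ u$ and $v\circ v$ are columns of $R\circ R$. Hence $M(u\circ u)\ge0$ and $M(v\circ v)\ge0$, that is,
\[
\sum_{l\ne k}|M_{kl}|u_l^2\le M_{kk}u_k^2\qquad\text{and}\qquad\sum_{l\ne k}|M_{kl}|v_l^2\le M_{kk}v_k^2\qquad\text{for all }k.
\]
As $u,v\ge0$, the Cauchy--Schwarz inequality yields $\sum_{l\ne k}|M_{kl}|u_lv_l\le M_{kk}u_kv_k$. By \eqref{eq:diag}, we conclude that $\delta=2M(u\circ v)\ge0$.

We may therefore apply the Cauchy--Schwarz inequality with the weights $\delta_k$. Using \eqref{eq:diag} again, we find
\[
\sum_k\delta_kR_{ik}R_{jk}\le2\sqrt{u_iv_iu_jv_j}.
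\]
Inserting this into \eqref{eq:dotR} gives $\dot R_{ij}\ge(\sqrt{u_iv_j}-\sqrt{u_jv_i})^2$, as asserted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spin}]
For $n>d$, the Gram matrix $Q=(\sigma_i\cdot\sigma_j)$ of independent uniform unit vectors has a density proportional to $(\det Q)^{(n-d-1)/2}$ on the correlation matrices \cite[Section 5.1]{Muirhead}. In the interacting model, its density is thus proportional to
\[
\exp\Big(\frac{n-d-1}2\big(\log\det Q+\tr(JQ)\big)\Big)\exp\Big(\frac{d+1}2\tr(JQ)\Big).
\]
The set of correlation matrices is bounded, and the second factor is bounded above and away from zero. By Laplace's method, $Q$ converges in probability to the unique maximizer $R(J)$ of \eqref{eq:maxdet}. The entries of $Q$ are bounded, so their expectations converge as well. Monotonicity follows from Proposition \ref{prop:response}.
\end{proof}

\subsection{Proofs of Appendix \ref{app:disc}}

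\begin{proof}[Proof of Proposition \ref{prop:class}]
Both sufficiency statements follow from Theorem \ref{thm:main}, because forests and block graphs have no shared edges.

A graph that is not a forest contains a triangle or an induced cycle of length at least four. Examples \ref{ex:triangle} and \ref{ex:cycle} show that edges do not decide the order in these cases.

A graph that is not a block graph has a shared edge or an induced cycle of length at least four. In the first case, Example \ref{ex:diamond} applies. In the second case, every clique meets the cycle in at most two adjacent nodes. The Gaussian vectors of Example \ref{ex:cycle}, extended by independent variables, then have ordered clique marginals but are not ordered.
\end{proof}

\end{document}
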